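# Hierarchical organization of functional connectivity persists at every spreading rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Safari et al. of activity spreading on hierarchical modular networks indicate that thresholded functional networks are hierarchical in the quasi-critical regime and lose this property in the super-critical one. We study the same model without closure approximations and prove a stronger form of persistence. When functional connectivity is measured by Pearson correlations, the functional network inherits the structural one at every spreading rate, over a range of thresholds spanning many orders of magnitude. It is connected, and each of its Laplacian eigenvalues equals the structural one up to a factor $N^{\zeta}$, where $N$ is the number of nodes and $\zeta>0$ is arbitrarily small. This holds for observation times up to a power of $N$. Above the critical rate of the linear chain, it holds for stretched-exponential times and with a polylogarithmic factor. For the co-activation matrices used by Safari et al., we prove that the spectral and percolation transitions separate if and only if the mean activity vanishes. The super-critical breakdown is therefore a property of the co-activation measure and does not extend to correlations.

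**Keywords:** functional connectivity, hierarchical modular networks, contact process, spectral gap

## 1. Introduction

The brain can be described as a network in two ways. Structural connectivity (SC) records the anatomical links between regions, while functional connectivity (FC) records the statistical dependence of their activity [1]. FC matrices are dense and are usually turned into networks by discarding the entries below a threshold. A feature of the resulting network is meaningful only if it survives changes of that threshold.

One such feature is hierarchy. Structural networks are commonly modeled as hierarchical modular networks (HMNs), in which nested modules communicate through few links. Simulations of these networks show small spectral gaps, a finite topological dimension, and a quasi-critical (Griffiths) phase in which rare regions stay active for long times [2,3].

Safari, Moretti, Diez, Cortes and Muñoz [4] asked whether FC inherits this organization. Extending the percolation analysis of Gallos et al. [5], they simulated susceptible-infected-susceptible (SIS) dynamics and thresholded the co-activation matrix. In the quasi-critical regime they found that the spectral gap collapses well before the network fragments. In the super-critical regime the two transitions nearly coincide, which they interpreted as a breakdown of hierarchy. They expected the same conclusions to hold for correlation matrices.

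To our knowledge these findings have remained numerical. Recent calculations of SIS correlations as a function of distance concern homogeneous random networks [6,7], and the reconstruction theory of Malizia et al. [7] relies on a pair approximation. For the exact process, correlations are known to be non-negative [8,9] and to spread at finite speed [10]. The standard finite-speed estimates control absolute errors, which is not enough once the activities themselves are very small. Finer covariance estimates exist for sub-critical processes on groups [11].

Here we treat the exact process on an arbitrary network and obtain three results:

- The dependence between distant nodes is bounded by the relaxation of single-node activities, uniformly in the observation time (Theorem 1).
- Correlation networks inherit the modules and the entire Laplacian spectrum of an HMN at every spreading rate (Theorem 2 and Corollary 1). This is our main result. It strengthens the persistence reported in [4] and shows that, in this model, the breakdown does not extend to correlation matrices.
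- The two transitions of co-activation networks separate exactly when the mean activity vanishes (Theorem 3 and Corollary 2). This is a rigorous form of the dichotomy observed in [4].

Proofs are given in the Appendix.

## 2. Materials and methods

**Structural networks.** Let $G$ be a connected, undirected and unweighted network with $N\ge2$ nodes, distances $d_{ij}$ and maximum degree $\Delta$. Let $V(\ell)$ be the largest number of nodes in a ball of radius $\ell$. Our three theorems hold for every such $G$, including binarized empirical connectomes.

The corollaries concern the HMN ensemble of [3,4]. Level-0 modules are complete graphs on $M_0\ge2$ nodes. A level-$n$ module has $M_n=2^nM_0$ nodes and consists of two level-$(n-1)$ modules. Each possible link between these two is present independently with probability $\pi_n=\alpha/4^n$, where $0<\alpha\le4$. To make the network connected, we condition each such pair of modules on sharing at least one link. We fix $\alpha$ and $M_0$, and "with high probability" refers to the choice of the network as $N\to\infty$.

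**Graph spectra.** We write $\lambda_1\ge\lambda_2\ge\dots$ for adjacency eigenvalues, $0=\mu_1\le\mu_2\le\dots$ for Laplacian eigenvalues, and $0=\nu_1\le\nu_2\le\dots$ for normalized Laplacian eigenvalues. The three gaps studied in [4] are $g=\lambda_1-\lambda_2$, $g_L=\mu_2$ and $g_{\mathcal L}=\nu_2$.

**Dynamical model.** Node $i$ has state $X_i(t)\in\{0,1\}$. An active node deactivates at rate 1 and activates each neighbor at rate $\kappa>0$. All nodes are active at $t=0$. Let $\rho_i(t)=\mathbb P(X_i(t)=1)$, and let $\rho(t)$ be its average over nodes. We denote by $\kappa_{\mathbb Z}\approx1.65$ the critical rate of the infinite chain, and we set

$$
\Lambda=1+\kappa\Delta,\qquad v=3(1+\kappa)\Delta,\qquad \theta_0=\frac{\kappa}{54\Lambda^3},\qquad \varepsilon(r,\ell)=2e^{vr-\ell/2}.
$$

**Generation of functional data.** Co-activations and covariances across realizations of the dynamics are

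$$
C_{ij}(t)=\mathbb E[X_i(t)X_j(t)],\qquad \Sigma_{ij}(t)=C_{ij}(t)-\rho_i(t)\rho_j(t).
$$

Data are collected in a window $I=[t_1,t_2]$ with $1\le t_1\le t_2$, possibly a single time. A bar denotes the average over $I$. The measure used in [4] is $\bar C_{ij}$. The Pearson coefficient is

$$
R_{ij}=\bar\Sigma_{ij}\big/\sqrt{\bar\Sigma_{ii}\bar\Sigma_{jj}} .
$$

Here signals are centered at each time. Centering at the window mean is covered in Appendix B.

For $0\le r\le t_2$, the *drift* $\delta_i(r)=\rho_i(r)-\rho_i(t_2)\ge0$ is the relaxation of node $i$ that remains after time $r$. Its average over nodes is $\delta(r)$.

**Mapping to percolation problem.** For a threshold $\theta>0$, the co-activation network $F_C(\theta)$ links $i\ne j$ when $\bar C_{ij}\ge\theta$. The correlation network $F_R(\theta)$ links them when $R_{ij}\ge\theta$. In both cases $s_1(\theta)$ is the size of the largest component and $g(\theta)$ is the adjacency gap.

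## 3. Results

In [4], a functional network counts as hierarchical if, for a range of thresholds, it is connected and its gap is far below the value $N$ of the complete graph. We use a more demanding notion. A network $F$ *inherits $G$ with distortion $\Gamma$* if:

- i) $F$ contains $G$, so that $s_1=N$, and its adjacency gap is at most $\Gamma$;
- ii) every set of nodes has at most $\Gamma$ times as many outgoing links in $F$ as in $G$;
- iii) for every $k\ge2$, the ratios $\mu_k(F)/\mu_k(G)$ and $\nu_k(F)/\nu_k(G)$ lie in $[1/\Gamma,\Gamma]$.

Property ii) preserves the modules at all levels. Property iii) is two-sided, so a functional Laplacian gap far below $1/\Gamma$ certifies a small structural one.

Our starting point is a pair of inequalities for the exact dynamics.

**Theorem 1.** *For every $G$, every $\kappa>0$, all $i\neq j$ and all $0\le r\le t$,*

$$
\rho_i(t)\;\le\;\frac{C_{ij}(t)}{\rho_j(t)}\;\le\;\rho_i(r)+\varepsilon(r,d_{ij}).\tag{1}
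$$

*If $i$ and $j$ are neighbors and $t\ge1$, then*

$$
\Sigma_{ij}(t)\ge\theta_0\max\{\rho_i(t),\rho_j(t)\}.\tag{2}
$$

The middle term of (1) is the probability that $i$ is active given that $j$ is. Observing activity at distance $d$ can thus, at most, restore node $i$ to the activity it had at a time of order $d/v$. The error term does not depend on $t$, however unlikely activity at $j$ has become.

This restricts the length of functional links. Given $\theta$ and $r$, call node $i$ *settled* if $\delta_i(r)\le\theta^2/(4\Lambda)$.

**Theorem 2.** *Let $0<\theta\le\theta_0$ and $0\le r\le t_2$, and put $\ell=2vr+2\ln(8\Lambda/\theta^2)$.*

*(a) $F_R(\theta)$ contains $G$, and every functional link $ij$ at a settled node has $d_{ij}\le\ell$. Moreover,*

$$
s_1(\theta)=N,\qquad \frac{g(\theta)}N\le\frac{V(\ell)}N+\frac{4\Lambda\,\delta(r)}{\theta^2}.\tag{3}
$$

*(b) If all nodes are settled, as they always are for $r=t_2$, then $F_R(\theta)$ inherits $G$ with distortion $\Gamma=\ell\,V(\ell)^2$.*

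To apply this to HMNs we need three properties of the ensemble. The first was observed numerically in [2,3]. Polynomial growth is also known for the Euclidean analogue of the model [12].

**Proposition 1.** *There are constants $B$ and $D$, and for each $\kappa>0$ a constant $c>0$, such that an HMN has the following properties with high probability:*

*(a) $V(\ell)\le B\ell^D\ln N$ for all $\ell\ge1$;*

*(b) $g_{\mathcal L}(G)\le g_L(G)\le(\ln N)/N$;*

*(c) some node has $\rho_i(t)\ge c$ for all $t\le N^c$.*

In particular $\Delta\le B\ln N$, so $\theta_0$ is at least of order $(\ln N)^{-3}$. We can now state the main result.

**Corollary 1 (persistence at every rate).** *Let $G$ be an HMN.*

*(a) For every $\kappa>0$ and $\zeta>0$ there is $c>0$ such that, with high probability, $F_R(\theta)$ inherits $G$ with distortion $\Gamma=N^\zeta$, for all windows $I\subseteq[1,N^c]$ and all $\theta\in[e^{-N^c},\theta_0]$.*

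*(b) For every $\kappa>\kappa_{\mathbb Z}$ there are $c,c'>0$ such that, with high probability, $F_R(\theta)$ inherits $G$ with distortion $\Gamma=(\ln N)^{c'}$, for all windows $I\subseteq[1,e^{N^c}]$ and all $\theta\in[1/N,\theta_0]$. Throughout this time range every node has $\rho_i(t)\ge c$.*

*In both cases the functional network satisfies*

$$
s_1=N,\qquad \frac gN\le\frac\Gamma N,\qquad 0<g_{\mathcal L}\le g_L\le\frac{\Gamma\ln N}{N}.
$$

Part (a) covers the quasi-critical regime, the critical point and the super-critical regime alike. In particular, it covers the usual order of limits, in which $N\to\infty$ is taken before $t\to\infty$.

Part (b) follows the active state for stretched-exponential times. There the two measures give opposite verdicts on the same data. By (1), the co-activation network is the complete graph for all $\theta\le c^2$, whereas the correlation network reproduces the structural spectrum up to logarithms.

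Inequality (3) has no restriction on the observation time. Suppose the density decays as a power law, as observed in the Griffiths phase, and take $r$ to be a small power of $N$. Since $\delta(r)\le\rho(r)$, we obtain $s_1=N$ and $g/N\to0$ for $(\ln N)^{-4}\le\theta\le\theta_0$ and for every later window.

We now turn to co-activations, to explain why they behave differently. Let $\rho_{\max}=\max_i\bar\rho_i$, and let $p(x)$ be the fraction of nodes with $\bar\rho_i\ge x$. Consider the matrix

$$
A^0_{ij}(\theta)=\mathbf 1[\bar\rho_i\bar\rho_j\ge\theta],
$$

which describes a threshold graph [13] with loops and involves only single-node activities. Let $h(\theta)$ be the fraction of the $N^2$ entries in which $A^0(\theta)$ differs from the adjacency matrix of $F_C(\theta)$.

**Theorem 3.** *Let $0\le r\le t_1$, $\ell\ge1$ and $\varepsilon=\varepsilon(r,\ell)$. Then*

$$
\int_0^1h(\theta)\,d\theta\le\frac{V(\ell)}N+\delta(r)+\varepsilon .\tag{4}
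$$

*For all $\theta>0$ and $K\ge1$, the co-activation networks satisfy*

$$
\frac{g(\theta)}N\ge\frac{p(\sqrt\theta)^3}{7}-2\sqrt{h(\theta)},\tag{5}
$$

$$
\frac{g(\theta/K)}N\le\frac{s_1(\theta)}N+\frac{V(\ell)}N+\sqrt{\frac{2K[\rho(r)+\varepsilon]}{\rho_{\max}}}.\tag{6}
$$

We say that the two transitions *separate* if, for every fixed $K\ge1$, we have $g(\theta/K)\le s_1(\theta)+o(N)$ uniformly in $\theta$. In that case, for any $0<f'<f<1$, the threshold at which $s_1/N$ drops below $f'$ exceeds by a diverging factor every threshold at which $g/N\ge f$.

**Corollary 2 (the co-activation dichotomy).** *Let $G$ be an HMN and $\kappa>0$. There is $c>0$ such that the following holds, with limits taken in probability. Let the windows $I\subseteq[1,N^c]$ satisfy $\rho(t_1)-\rho(t_2)\to0$, as single times always do. Then the two transitions of $F_C$ separate if and only if $\rho(t_1)\to0$.*

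The mechanism is visible in the proof. When the mean activity is small, most pairs are rarely co-active, so the gap collapses at a low threshold. A node in a rare region nevertheless stays active and acts as a hub that holds the largest component together. When the mean activity is positive, a macroscopic gap survives up to thresholds of order $\bar\rho^{\,2}$.

Separation is weaker than having $g/N\to0$ while $s_1=N$. For a single time $t\le N^c$, the stronger property also reduces to single-node activities. Except on a set of values of $\ln\theta$ of measure at most $2/N^2$,

$$
\tfrac17\,p(\sqrt\theta)^3-o(1)\le g(\theta)/N\le\sqrt{2p(\sqrt\theta)}+o(1).\tag{7}
$$

With $\rho_{\min}=\min_i\rho_i(t)$, the network $F_C(\theta)$ is connected for $\theta\le\theta_0\rho_{\min}$ by (2), and it has an isolated node for $\theta>\rho_{\min}$. Neither transition depends on how the activities are arranged among modules.

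## 4. Conclusion and discussion

For SIS dynamics on HMNs, the inheritance of hierarchy does not require proximity to criticality. Pearson correlation networks retain the structural modules and the whole Laplacian spectrum at every spreading rate. The breakdown reported in [4] does occur for co-activations, but it comes from the product $\bar\rho_i\bar\rho_j$, which centering removes. Within this model, the merging of the two transitions indicates sustained activity and does not indicate a loss of hierarchical correlations. This distinction matters if the test is to be used diagnostically on data processed with Pearson coefficients.

Our results have limits. They concern exact expectations, and estimating correlations between rarely active nodes requires many samples. The constants are conservative and do not give quantitative predictions at $N\approx10^3$. For $\kappa\le\kappa_{\mathbb Z}$ and times beyond $N^c$, inequality (3) still holds, but the Laplacian comparison needs all nodes to be settled, which we have not proved there. We have not derived the degree exponents measured in [4].

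## Appendix

### A. Proof of Theorem 1

We use the standard graphical construction [10]. Node $i$ carries deactivation marks at rate 1 and, for each neighbor $j$, arrows $j\to i$ at rate $\kappa$. We call all of these the *marks of $i$*. A backward path runs down in time, cannot cross a deactivation mark, and may jump from $i$ to $j$ at an arrow $j\to i$.

For any $s\le t$, $X_i(t)=1$ exactly when a backward path from $(i,t)$ reaches a node that is active at time $s$. By self-duality, $\rho_i(t)=\mathbb P(\tau_i>t)$, where $\tau_i$ is the lifetime of the process started from $i$ alone. Hence $\rho_i$ is non-increasing. With $q=\kappa/(1+\kappa)$, we also have

$$
\rho_i(t)\ge e^{-r}\rho_i(t-r),\qquad \rho_j(t)\ge q^{d_{ij}}\rho_i(t),\qquad 1-\rho_i(t)\ge\frac1{2\Lambda}\quad(t\ge1).\tag{8}
$$

The first bound follows by forbidding deactivation marks of $i$ in $(t-r,t]$. The second holds because an active node transmits to a given neighbor before deactivating with probability $q$. For the third, the probability that $i$ has a mark in $[0,t]$ and that the last one is a deactivation is at least $(1-e^{-1})/\Lambda$.

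*Lower bounds.* Let $f_i^s(\eta)$ be the probability that $i$ is active at time $s$ when the initial state is $\eta$. Let $\nabla_xf$ be the change in $f$ when $\eta_x$ is raised from 0 to 1, and let $w_x(\eta)$ be the flip rate of $x$. Differentiating $\mathbb E[(f_i^sf_j^s)(X(t-s))]$ in $s$ gives the standard covariance formula (see [14, Prop. 2.2])

$$
\Sigma_{ij}(t)=\int_0^t\sum_x\mathbb E\big[(w_x\,\nabla_xf_i^s\,\nabla_xf_j^s)(X(t-s))\big]\,ds .
$$

All terms are non-negative by monotonicity. This recovers the known left inequality in (1).

For neighbors $i,j$, keep only the term $x=i$ on the event $X_i(t-s)=1$. This event has probability at least $\rho_i(t)$, and on it $w_i=1$. If $i$ has no marks during a time $s$, it keeps its state, so $\nabla_if_i^s\ge e^{-\Lambda s}$. If in addition the only marks of $j$ are a deactivation followed by an arrow from $i$, then $j$ ends in the state of $i$. Thus $\nabla_if_j^s\ge\frac12\kappa s^2e^{-2\Lambda s}$. For $t\ge1$ we obtain

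$$
\Sigma_{ij}(t)\ge\rho_i(t)\int_0^{1/\Lambda}\frac{\kappa s^2}2e^{-3\Lambda s}\,ds=\frac{\kappa\rho_i(t)}{27\Lambda^3}\Big(1-\frac{17}{2e^3}\Big)\ge\theta_0\rho_i(t).
$$

Exchanging $i$ and $j$ proves (2).

*Upper bound.* Put $m=\lceil d_{ij}/2\rceil$. Consider backward paths within $[t-r,t]$ and define three events:

- $E_1$: a path from $(i,t)$ reaches time $t-r$ or makes $m$ jumps;
- $E_2$: a path from $(j,t)$ with fewer than $m$ jumps reaches a node active at time $t-r$;
- $E_3$: a path from $(j,t)$ with at least $m$ jumps reaches a node active at time $t-r$.

Then $C_{ij}(t)\le\mathbb P(E_1\cap E_2)+\mathbb P(E_3)$.

The event $E_1$ is determined by the marks in $(t-r,t]$ of nodes within distance $m-1$ of $i$. The event $E_2$ is determined by $X(t-r)$ and the corresponding marks around $j$. Since $2(m-1)<d_{ij}$, these events are independent. Clearly $\mathbb P(E_2)\le\rho_j(t)$, and counting sequences of arrows gives

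$$
\mathbb P(E_1)\le\rho_i(r)+(\kappa\Delta r)^m/m!\,.
$$

For $E_3$, fix one of the at most $\Delta^n$ walks of $n$ steps from $j$, and let $y$ be its end. The expected number of backward paths that follow this walk and span the interval is $e^{-r}(\kappa r)^n/n!$. These paths are independent of $X(t-r)$. By (8), $\rho_y(t-r)\le q^{-n}e^r\rho_j(t)$. Therefore

$$
\mathbb P(E_3)\le\rho_j(t)\sum_{n\ge m}\frac{[(1+\kappa)\Delta r]^n}{n!}.
$$

Since $\sum_{n\ge m}z^n/n!\le e^{ez-m}$ for $z\ge0$, this sum is at most $e^{vr-d_{ij}/2}$. The same bound applies to $(\kappa\Delta r)^m/m!$. Adding the two contributions proves (1). ∎

### B. Proof of Theorem 2

Since $\bar\Sigma_{ii}\le\bar\rho_i$, averaging (2) gives $R_{ij}\ge\theta_0$ on structural links. Hence $F=F_R(\theta)$ contains $G$.

For $t\in I$, apply (1) with $\min(r,t)$ in place of $r$. This gives

$$
0\le\Sigma_{ij}(t)\le\rho_j(t)[\delta_i(r)+\varepsilon(r,d_{ij})].
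$$

Also $\Sigma_{ij}\le\rho_i(1-\rho_j)$, because $C_{ij}\le\rho_i$. Multiplying these bounds and using the last inequality of (8), we get

$$
\Sigma_{ij}(t)^2\le2\Lambda[\delta_i(r)+\varepsilon(r,d_{ij})]\,\Sigma_{ii}(t)\Sigma_{jj}(t).
$$

Take square roots, average over $I$ and apply the Cauchy–Schwarz inequality. The result is

$$
R_{ij}^2\le2\Lambda[\delta_i(r)+\varepsilon(r,d_{ij})].\tag{9}
$$

If $d_{ij}>\ell$, then $\varepsilon(r,d_{ij})<\theta^2/(4\Lambda)$. So $R_{ij}<\theta$ whenever $i$ or $j$ is settled.

Write $V=V(\ell)$. The links with $d_{ij}\le\ell$ form a graph of maximum degree at most $V-1$. All other links join unsettled nodes, of which there are at most $4\Lambda N\delta(r)/\theta^2$. Hence $\lambda_1\le V-1+4\Lambda N\delta(r)/\theta^2$. Interlacing with a $2\times2$ principal submatrix shows that every graph has $\lambda_2\ge-1$, so

$$
g\le\lambda_1+1.\tag{10}
$$

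This proves (a). It also gives $g\le V$ when all nodes are settled.

For (b) we use comparison by paths [15]. Let $Q_F(x)=\sum_{ij\in F}(x_i-x_j)^2$, and define $Q_G$ likewise. Route each functional link along a shortest structural path, which has at most $\ell$ links. Each structural link is used by at most $V^2$ routes, because both ends of such a route lie within distance $\ell$ of a fixed end of that link. The Cauchy–Schwarz inequality gives

$$
Q_G\le Q_F\le\ell V^2Q_G .
$$

Indicator vectors yield property ii). The degrees satisfy $k_i(G)\le k_i(F)\le Vk_i(G)$. The min–max principle, applied to $Q(x)/\sum_ix_i^2$ and to $Q(x)/\sum_ik_ix_i^2$, yields iii). ∎

*Centering at the window mean.* Let $r\le t_1$. The functions $\rho_i(t)$ are non-increasing, so Chebyshev's integral inequality gives $\overline{\rho_i\rho_j}\ge\bar\rho_i\bar\rho_j$. With (1), this yields

$$
\bar\rho_i\bar\rho_j\le\bar C_{ij}\le\bar\rho_j[\rho_i(r)+\varepsilon(r,d_{ij})].\tag{11}
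$$

With (2), it yields $\bar C_{ij}-\bar\rho_i\bar\rho_j\ge\theta_0\max\{\bar\rho_i,\bar\rho_j\}$ on structural links. The argument above therefore also proves Theorem 2, for $r\le t_1$, when the Pearson coefficient is computed from data pooled over $I$.

### C. Proof of Proposition 1

*(a)* We first remove the conditioning. List the possible links between two sibling modules in random order. Given that at least one is present, the first present link is uniform and the later ones are still independent. Hence $G$ can be embedded in a network $G^+$ that has unconditioned links plus one independent uniform link for each pair of siblings. In $G^+$ a given level-$n$ link has probability at most $b/M_{n-1}^2$, where $b=1+\alpha M_0^2/4$.

The van den Berg–Kesten–Reimer inequality [16] states that, on a finite product space, the probability that several events are certified by disjoint sets of coordinates is at most the product of their probabilities. Each coordinate defining $G^+$ supplies at most one link, so the inequality applies to link-disjoint paths.

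Let $u(\ell)$ be the expected size of the ball of radius $\ell$ around a node $o$ in $G^+$. By symmetry it does not depend on $o$. We claim that $u(2\ell)\le32b\,u(\ell)$ for $\ell\ge1$.

Since $u(\ell)\ge M_0$, we can choose $n$ with $4b\,u(\ell)\le M_n<8b\,u(\ell)$. If $M_n\ge N$, the claim is immediate. Otherwise, call a link *long* if its level exceeds $n$. The expected number of long links at a node is at most $2b/M_n$.

A shortest path of length at most $2\ell$ with $k$ long links splits into $k+1$ pieces, each inside a level-$n$ module. At most one piece is longer than $\ell$. Choose an exceptional piece in $k+1$ ways, and bound the number of its possible end points by $M_n$. Applying the disjoint-occurrence inequality to the other pieces and the long links, and summing over their end points, gives

$$
u(2\ell)\le M_n\sum_{k\ge0}(k+1)\Big(\frac{2b\,u(\ell)}{M_n}\Big)^k\le4M_n\le32b\,u(\ell).
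$$

As $u(1)\le M_0+2b/M_0$, it follows that $u(\ell)=O(\ell^{D/2})$ with $D=2\log_2(32b)$, uniformly in $N$.

To control all balls at once we use the tree-graph method of Aizenman and Newman [17]. Take $k$ nodes in the ball around $o$. Their paths to $o$ in a breadth-first tree decompose into $2k-1$ link-disjoint paths of length at most $\ell$, some possibly trivial. These are arranged as one of at most $(2k)^k$ binary trees with labeled leaves. Summing over the nodes of each tree bounds the $k$-th moment of the ball size by $[2k\,u(\ell)^2]^k$.

For $k=\lceil\ln N\rceil$, Markov's inequality shows that the ball has more than $2e^3k\,u(\ell)^2$ nodes with probability at most $N^{-3}$. A union bound over $o$ and the integers $\ell\le N$ proves (a).

*(b)* The expected number of links between the two halves of $G$ is at most $b$. The test vector equal to $\pm1$ on the two halves bounds $g_L$ by $4/N$ times that number, and Markov's inequality gives $g_L\le(\ln N)/N$ with high probability. Any graph with degrees at least 1 has $g_{\mathcal L}\le g_L$, by the min–max principle.

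*(c)* We use the following estimates from Schapira and Valesin [18, Section 2.2]. For each spreading rate above $\kappa_{\mathbb Z}$ there is $a\in(0,1)$ such that, on the chain $\{0,\dots,n\}$:

- the process started from node 0 reaches node $n$ with probability at least $a$;
- the probability that, at time $n/a$, it is alive and differs from the process started with all nodes active is at most $e^{-an}$;
- the process started with all nodes active dies by time $t$ with probability at most $te^{-an}$.

On a chain, the two processes coincide once the first has reached node $n$. So, for large $n$ and $T_n=e^{an/2}$, the lifetime $\tau$ of the process started from 0 satisfies

$$
\mathbb P(\tau>T_n)\ge a/2,\qquad \mathbb P(n/a<\tau\le T_n)\le2e^{-an/2}.\tag{12}
$$

We now make the rare-region argument of [2] explicit. Fix $m$ with $\kappa M_m>\kappa_{\mathbb Z}$, and call the level-$m$ modules *blocks*. Consider a module made of $n$ blocks, listed in their natural order. Call it *rare* if all possible links between consecutive blocks are present.

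For $1\le j\le\log_2n$, exactly $n2^{-j}$ consecutive pairs are joined at level $m+j$. Conditioning only makes these links more likely, so the module is rare with probability at least $e^{-\beta n}$, where

$$
\beta=M_m^2\sum_{j\ge1}2^{-j}\ln(1/\pi_{m+j})<\infty .
$$

Let $n$ be the largest power of two with $\beta n\le\frac12\ln N$. There are $N/(nM_m)$ independent modules of this size, so with high probability one of them is rare.

In a rare module, call a block occupied if it contains an active node. An occupied block empties at rate at most 1. An empty block becomes occupied at rate at least $\kappa M_m$ per occupied neighboring block. The occupied blocks therefore dominate SIS dynamics on a chain with rate $\kappa M_m$. By (12), a node $i$ in the first block has $\mathbb P(\tau_i>T_{n-1})\ge a/2$. Since $n>(\ln N)/(4\beta)$, the time $T_{n-1}$ exceeds a positive power of $N$. ∎

### D. Proof of Corollary 1

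*(a)* Take $r=t_2$ in Theorem 2. Proposition 1(a) gives $\ell=O(N^c\ln N)$. Hence $\ell V(\ell)^2\le N^\zeta$ for large $N$, provided $c(2D+1)<\zeta$.

*(b)* By Proposition 1(a), the diameter of $G$ exceeds a positive power of $N$. Every node is the end of a chain of $n_*$ links, where $n_*$ is half the diameter, rounded down. For small $c$ we have $e^{N^c}\le T_{n_*}$, and (12) gives $\rho_i(t)\ge a/2$ in the stated time range.

We bound the drift by a standard restart argument. Fix a large $n\le n_*$ and start the process from $i$. At each of the times $0,n/a,\dots,(n-1)n/a$, if the process is alive, choose an active node. Follow the activity that this node generates along a chain of $n$ links starting from it.

If $n^2/a<\tau_i\le T_n$, all $n$ trials take place. Either each of them dies within time $n/a$, or one has a lifetime in $(n/a,T_n]$. The Markov property and (12) give

$$
\mathbb P(n^2/a<\tau_i\le T_n)\le(1-a/2)^n+2ne^{-an/2}.
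$$

For large $n$, the intervals $(n^2/a,T_n]$ for consecutive values of $n$ overlap. Summing from $n$ to $n_*$ shows that $\mathbb P(n^2/a<\tau_i\le T_{n_*})\le e^{-a'n}$ for some $a'>0$.

For $\theta\ge1/N$, we can therefore choose $n=O(\ln N)$ so that every node is settled at $r=\min(t_2,n^2/a)$. Then $\ell=O(\ln^3N)$, and $\ell V(\ell)^2$ is polylogarithmic.

In both cases, the bounds on the gaps follow from properties i) and iii) and Proposition 1(b). ∎

### E. Proofs of Theorem 3 and Corollary 2

*Proof of (4).* The pairs with $d_{ij}\le\ell$, including the diagonal, make up a fraction at most $V(\ell)/N$ of all entries. For any other pair, the two matrices differ only when $\bar\rho_i\bar\rho_j<\theta\le\bar C_{ij}$. By (11), this interval has length at most $\delta_i(r)+\varepsilon$. Averaging over pairs proves (4).

*Proof of (5).* In this step $\lambda_1$ and $\lambda_2$ refer to $A^0$, and $z$ is its vector of row sums. The rows of $A^0$ have nested supports, so $((A^0)^2)_{ij}=\min(z_i,z_j)$. Write

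$$
(A^0)^2=W+zz^{\mathsf T}/N,\qquad\text{so that}\qquad 0\le W_{ij}\le z_j .
$$

Let $\omega\ge0$ be the largest eigenvalue of $W$, with a non-negative unit eigenvector $y$. Then $\omega=y^{\mathsf T}Wy\le\sqrt N\,(z\cdot y)$, and consequently

$$
\lambda_1^2\ge\omega+\frac{(z\cdot y)^2}N\ge\omega+\frac{\omega^2}{N^2}.
$$

Rank-one interlacing gives $\lambda_2^2\le\omega$. If $\sqrt\omega\le\frac34\lambda_1$, then $\lambda_1-\lambda_2\ge\lambda_1/4$. Otherwise,

$$
\lambda_1-\lambda_2\ge\frac{\lambda_1^2-\omega}{2\lambda_1}\ge\frac{\omega^2}{2\lambda_1N^2}\ge\frac{81\,\lambda_1^3}{512\,N^2}.
$$

Since $\lambda_1\le N$, in both cases $\lambda_1-\lambda_2\ge\lambda_1^3/(7N^2)$. The nodes with $\bar\rho_i\ge\sqrt\theta$ span a block of ones, so $\lambda_1\ge Np(\sqrt\theta)$. By Weyl's inequality, passing from $A^0$ to $F_C(\theta)$ moves each eigenvalue by at most $N\sqrt{h(\theta)}$. This proves (5).

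*Proof of (6).* Let $U=\{i:\bar\rho_i\rho_{\max}\ge\theta\}$. By (11), a most active node is linked in $F_C(\theta)$ to every other node of $U$, so $|U|\le s_1(\theta)$.

Let $H=\{j:\rho_j(r)+\varepsilon>\rho_{\max}/K\}$. Then $|H|\le NK[\rho(r)+\varepsilon]/\rho_{\max}$. Consider a link $ij$ of $F_C(\theta/K)$ with $d_{ij}>\ell$ and $i,j\notin H$. By (11),

$$
\theta/K\le\bar C_{ij}\le\bar\rho_i\rho_{\max}/K ,
$$

so $i\in U$, and likewise $j\in U$.

Every link therefore has $d_{ij}\le\ell$, lies inside $U$, or touches $H$. These three classes have spectral radius at most $V(\ell)-1$, $|U|$ and $\sqrt{2|H|N}$, respectively. Adding them and using (10) proves (6). ∎

*Proof of Corollary 2.* Take $r=t_1$ and $\ell=2vt_1+2\ln N$, so that $\varepsilon=2/N$. For small $c$, Proposition 1 gives $V(\ell)/N\to0$ and $\rho_{\max}\ge c$. If $\rho(t_1)\to0$, separation follows from (6).

Otherwise there is $x>0$ such that, along a subsequence, $\bar\rho\ge2x$ with probability bounded away from zero. On this event $p(x)\ge x$. Since $\delta(t_1)\to0$, inequality (4) provides $\theta'\in[x^2/2,x^2]$ with $h(\theta')=o(1)$. By (5), $g(\theta')/N\ge x^3/7-o(1)$.

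For $K=2/x^2$ we have $K\theta'\ge1$, so $F_C(K\theta')$ has no links and $s_1(K\theta')=1$. The transitions do not separate. ∎

*Proof of (7).* Take $r=t$ and $\ell=2(v+1)t+8\ln N$. Since $\rho_i(t)\ge e^{-t}$, inequality (1) gives

$$
1\le\frac{C_{ij}}{\rho_i\rho_j}\le1+\frac2{N^4}\qquad\text{for } d_{ij}>\ell .
$$

Thus $h(\theta)\le V(\ell)/N=o(1)$ outside a set of values of $\ln\theta$ of measure at most $2/N^2$. The lower bound in (7) is then (5).

Every non-zero entry of $A^0$ involves a node with $\rho_i\ge\sqrt\theta$, so the spectral radius of $A^0$ is at most $N\sqrt{2p(\sqrt\theta)}$. Weyl's inequality and (10) give the upper bound. ∎

## Abbreviations

FC, functional connectivity; HMN, hierarchical modular network; SC, structural connectivity; SIS, susceptible-infected-susceptible.
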